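\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rw}{Related works}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\pell}{({\ast}{\ast}{\ast})}
\newcommand{\untw}{({\ast}{\ast})}
\newcommand{\tw}{({\ast}{\ast}')}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup}

\title{\textbf{Double EPW sextics, Hilbert squares and labellings of odd degree}}
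\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion, in terms of a negative Pell equation, for the double EPW sextic of a Gushel--Mukai fourfold to be birational to the Hilbert square of a K3 surface. An orthogonal projection and a congruence modulo $2$ replace the K-theory of the Kuznetsov component used by Pertusi. The proof also shows that the original statement needs a correction: for discriminants $\equiv 2 \pmod 8$, it holds on one component of the Hodge-special locus and fails on the other. The original numerical condition characterizes the fourfolds for which the double EPW sextic or its dual is birational to a Hilbert square.
\end{abstract}

\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}: 14J35, 14J28, 14J42.}

\section{Introduction}

A complex Gushel--Mukai (GM) fourfold $X$ determines a Lagrangian subspace $A\subset\bigwedge^3V_6$, and hence a double Eisenbud--Popescu--Walter (EPW) sextic $\tY_A$. When a certain finite set $Y_A^{\geq3}$ is empty, $\tY_A$ is a smooth deformation of the Hilbert square $S^{[2]}$ of a K3 surface. Following Addington's work on cubic fourfolds \cite{Add}, Pertusi studied in \cite{Per} when it is birational to such a Hilbert square. Her answer involves the \emph{labellings} of $X$, which are the primitive rank-three lattices of Hodge classes in $H^4(X,\Z)$ containing the classes restricted from the Grassmannian. According to \cite[Theorem 1.4]{Per}, birationality holds exactly when $X$ has a labelling whose discriminant $d$ satisfies
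\begin{equation*}\tag{${\ast}{\ast}{\ast}$}
a^2d=2n^2+2\quad\text{for some }a,n\in\Z.
\end{equation*}

Our purpose is to give a direct proof of this criterion. As printed, however, the criterion is false: condition $\pell$ is necessary, but it is not sufficient for infinitely many $d\equiv2\pmod8$, starting with $d=10$ (Proposition \ref{counter}). We prove the following corrected form, under the same hypothesis and with no restriction on the Picard rank.

\begin{thm}\label{main}
Let $X$ be a GM fourfold with $Y_A^{\geq3}=\emptyset$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\tY_A$ is birational to the Hilbert square of a K3 surface;
\item[\textup{(b)}] $X$ has a labelling which contains a class of odd degree and whose discriminant $d$ satisfies $\pell$.
\end{enumerate}
\end{thm}

Condition $\pell$ forces $d\equiv2$ or $4\pmod8$. If $d\equiv4\pmod8$, the labelling always contains a class of odd degree. If $d\equiv2\pmod8$, the periods of discriminant $d$ form two divisors $\cD_d'$ and $\cD_d''$, and the parity condition selects $\cD_d''$. The other divisor belongs to the dual Lagrangian $A^\perp$, so that $\pell$ on its own has the following meaning.

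\begin{cor}\label{dual}
Let $X$ be a GM fourfold with $Y_A^{\geq3}=\emptyset$. Then $X$ has a labelling whose discriminant satisfies $\pell$ if and only if at least one of $\tY_A$ and $\tY_{A^\perp}$ is birational to the Hilbert square of a K3 surface.
\end{cor}

The method also shortens the proofs of the companion results \cite[Theorems 1.1--1.3]{Per}. These concern two further conditions on a positive even integer $d$:
\begin{enumerate}
\item[$\untw$] $d$ is divisible neither by $8$ nor by a prime $\equiv3\pmod4$;
\item[$\tw$] every prime $\equiv3\pmod4$ has even exponent in $d$.
\end{enumerate}

\begin{thm}\label{moduli}
Let $X$ be a GM fourfold with $Y_A^{\geq3}=\emptyset$.
\begin{enumerate}
\item[\textup{(i)}] $X$ has a labelling whose discriminant satisfies $\tw$ if and only if $\tY_A$ is birational to a moduli space of twisted stable sheaves on a K3 surface.
\item[\textup{(ii)}] If $X$ has a labelling whose discriminant satisfies $\untw$, then $\tY_A$ is birational to a moduli space of stable sheaves on a K3 surface. The converse holds if $H^{2,2}(X,\Z)$ has rank three, or if some labelling of $X$ has discriminant not divisible by $8$.
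\end{enumerate}
\end{thm}

The idea for Theorem \ref{main} is to turn a labelling of discriminant $d$ into a divisor class $w$ on $\tY_A$, orthogonal to the polarization $h_A$ and normalized so that $w^2=-d$. Then $\pell$ says that
\[
\delta=nh_A+aw
\]
has square $-2$, and a congruence modulo $2$ decides whether $\delta$ has the same type as half of the exceptional divisor of a Hilbert square. As in \cite{Per}, the geometric inputs are the comparison of periods by Debarre and Kuznetsov and the Torelli theorem. We do not need the Kuznetsov component, its topological K-theory, the comparison of the latter with cohomology, the Markman embedding, or normal forms for labellings.

\begin{rw}
Iliev and Madonna found the Pell equation as a necessary condition for K3 surfaces of Picard rank one \cite[Proposition 2.1]{IM}. Debarre and Macr\`i determined when the Hilbert square of a general polarized K3 surface is isomorphic to a double EPW sextic \cite[Proposition 7.1 and Corollary 7.6]{DM}. Those arguments look for a class of square $2$ on $S^{[2]}$, and ours runs in the opposite direction. The description of Hilbert squares by a class of square $-2$ is known: see \cite[Remark 5.2(c)]{DM}, and \cite[Proposition 5]{Add} for an equivalent form. Lemma \ref{dictionary} is a version without cases of the computation in \cite[Proposition 6.2]{DIM}.

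O'Grady observed in \cite{OG2} that $H^2(\tY_A,\Z)$ and $H^2(\tY_{A^\perp},\Z)$ are in general not Hodge isometric, and he described the two sextics for $d=10$. Their roles in the Kuznetsov component are distinguished in \cite[Theorem 1.1]{GLZ} and \cite[Proposition 2.1]{LB}. We are not aware of an earlier statement of the resulting correction to \cite[Theorem 1.4]{Per}.
\end{rw}

\begin{plan}
Section 2 fixes the notation and states the results we quote. In Section 3 we construct the class $w$, compute it modulo $2$ and give the counterexample. Theorem \ref{main} is proved in Section 4.1. Sections 4.2 and 4.3, which are not needed for it, treat Corollary \ref{dual} and Theorem \ref{moduli}.
\end{plan}

\section{Background on GM fourfolds and double EPW sextics}

This section collects the facts we need on the two lattices attached to a GM fourfold. We write $U$ for the hyperbolic plane. A \emph{standard basis} of $U$ is a pair of isotropic vectors with product $1$.

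\subsection{Labellings and period points}

A \textbf{GM fourfold} $X$ is a smooth four-dimensional intersection of the cone over $\mathrm{Gr}(2,5)$ in $\mathbb{P}^{10}$ with a $\mathbb{P}^8$ and a quadric. The lattice $H:=H^4(X,\Z)$ is unimodular. The restricted Schubert classes $e:=\sigma_{1,1}|_X$ and $f:=(\sigma_2-\sigma_{1,1})|_X$ span a primitive sublattice $G\subset H$, and
\[
e^2=f^2=2,\qquad e\cdot f=0
\]
(see \cite[Section 5.1]{DIM}). The \textbf{vanishing lattice} is $H_{00}:=G^\perp$. The square of the hyperplane class is $2e+f$, so the degree of a class $z\in H$ has the parity of $z\cdot f$.

\begin{dfn}
A \textbf{labelling} of $X$ is a primitive rank-three sublattice $K\subset H^{2,2}(X,\Z)$ containing $G$. Its \textbf{discriminant} is the determinant of its Gram matrix. The fourfold is \textbf{Hodge-special} if it has a labelling.
\end{dfn}

A \textbf{marking} of $X$ identifies $(H,e,f)$ with a fixed model. The line $H^{3,1}(X)$, up to change of marking, is the \textbf{period point} $p(X)$ in the period domain $\cD$. For $d\equiv2\pmod8$, the labellings $K=G\oplus\Z z$ of discriminant $d$ define two irreducible divisors in $\cD$ (see \cite[Section 6.1]{DIM}):
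\[
\cD_d':\ z\cdot e\text{ odd and }z\cdot f\text{ even},\qquad\quad
\cD_d'':\ z\cdot e\text{ even and }z\cdot f\text{ odd}.
\]

\subsection{Periods of double EPW sextics}

The Lagrangian $A\subset\bigwedge^3V_6$ of $X$ contains no decomposable vectors, and every Lagrangian with this property comes from a GM fourfold \cite[Section 3]{DK1}. Set
\[
Y_A^{\geq k}:=\bigl\{[\xi]\in\mathbb{P}(V_6):\dim\bigl(A\cap(\xi\wedge\textstyle\bigwedge^2V_6)\bigr)\geq k\bigr\}.
\]
The \textbf{double EPW sextic} $\tY_A$ is O'Grady's double cover of $Y_A^{\geq1}$. If $Y_A^{\geq3}=\emptyset$, it is a hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type, with an ample class $h_A$ of square $2$ for the Beauville--Bogomolov--Fujiki form \cite{OG1}. A marking of $\tY_A$, as in \cite[Section 2.1]{OG2}, is an identification
\[
H^2(\tY_A,\Z)=L:=M\oplus U\oplus\Z t,\qquad h_A=u+v,
\]
where $M=U^2\oplus E_8(-1)^2$, $t^2=-2$, and $u,v$ is a standard basis of $U$. With $s:=u-v$, we have
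\[
L_0:=h_A^\perp=M\oplus\Z s\oplus\Z t,\qquad s^2=-2,\qquad s\equiv h_A\pmod{2L}.
\]

\begin{thm}[{\cite[Theorem 5.1, Proposition 5.27 and Remark 5.29]{DK2}}]\label{DK}
There is an isomorphism $\varphi\colon H_{00}\to L_0$ of the model lattices, reversing the sign of the form, with the following property. For every $X$ with $Y_A^{\geq3}=\emptyset$, there are markings of $X$ and $\tY_A$ for which $\varphi(H^{3,1}(X))=H^{2,0}(\tY_A)$.

Moreover, for arbitrary $X$, the point $p(X)$ depends only on $A$, and it does so continuously. It lies in $\cD_{10}''$ if $Y_A^{\geq3}\neq\emptyset$.
\end{thm}

We always use such markings.

\begin{rmk}\label{exist}
Let $d\equiv2\pmod8$ with $d\geq10$ and $d\neq18$. The image of the period map meets $\cD_d'$, and the local period map is a submersion \cite[Theorems 8.1 and 4.4]{DIM}. Hence there is a GM fourfold $X_d$ with $p(X_d)\in\cD_d'$ and with $H^{2,2}(X_d,\Z)$ of rank three. It has only one labelling, so $p(X_d)\notin\cD_{10}''$, and therefore $Y_A^{\geq3}=\emptyset$ for $X_d$.
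\end{rmk}

\subsection{Hilbert squares}

For fourfolds of $\mathrm{K3}^{[2]}$-type, the Torelli theorem of Verbitsky and Markman says that two of them are birational if and only if their second integral cohomology groups are Hodge isometric \cite[Theorem 1.3, Lemma 9.2 and Corollary 9.9]{Mark}. We include the proof of its well-known consequence. From now on, $X$ is a GM fourfold with $Y_A^{\geq3}=\emptyset$.

\begin{lemma}\label{hilb}
The fourfold $\tY_A$ is birational to the Hilbert square of a K3 surface if and only if there is a class $\delta\in L$ of type $(1,1)$ with $\delta^2=-2$ and $\delta\equiv t\pmod{2L}$.
\end{lemma}

\begin{proof}
A class $\delta$ of square $-2$ is not in $2L$. Since $M\oplus U$ is unimodular, the congruence is therefore equivalent to $\delta\cdot L\subset2\Z$.

By \cite[Proposition 6]{Beau}, we have $H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\delta$, an orthogonal sum with $\delta$ algebraic of square $-2$. This gives one implication.

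Conversely, a class $\delta$ as in the statement splits off: $L=\delta^\perp\oplus\Z\delta$. Thus $\delta^\perp$ is even and unimodular of signature $(3,19)$. By the surjectivity of the period map for K3 surfaces \cite[Chapter 7, Theorem 4.1]{HuyK3}, it is Hodge isometric to $H^2(S,\Z)$ for some K3 surface $S$. The projection of $h_A$ to $\delta^\perp$ has positive square, so $S$ is projective. Now $L$ is Hodge isometric to $H^2(S^{[2]},\Z)$, and the Torelli theorem applies.
\end{proof}

\section{The divisor class of a labelling}

In this section we read labellings as divisor classes on $\tY_A$. To avoid a division into cases, we work with primitive vectors of the sublattice
\[
R:=2L_0^\vee=\{w\in L_0:w\cdot L_0\subset2\Z\}=2M\oplus\Z s\oplus\Z t
\]
rather than with primitive vectors of $L_0$.

\subsection{Discriminant and degree}

Let $\pi(z):=z-\frac12(z\cdot e)e-\frac12(z\cdot f)f$ be the orthogonal projection of $z\in H$ to $H_{00}\otimes\Q$.

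\begin{lemma}\label{dictionary}
The map $z\mapsto w:=\varphi(2\pi(z))$ induces an isomorphism $H/G\cong R$. It gives a bijection between the labellings $K=G\oplus\Z z$ of $X$ and the primitive vectors of $R$ of type $(1,1)$, taken up to sign. The discriminant of $K$ is $d=-w^2$.
\end{lemma}

\begin{proof}
As $H$ is unimodular and $H_{00}$ is primitive, every linear form on $H_{00}$ is the product with an element of $H$. Thus $\pi(H)=H_{00}^\vee$. The kernel of $\pi$ is $G$, because $G$ is primitive. This proves the first claim. The second follows, since $z$ is a Hodge class if and only if $w$ is. Finally, the Gram determinant of $e,f,z$ equals that of $e,f,\pi(z)$, which is $4\pi(z)^2=-w^2$.
\end{proof}

We call $w$ the \textbf{class} of the labelling, and we write $w=2m+xs+yt$ with $m\in M$ and $x,y\in\Z$. Since $M$ is even and $s\equiv h_A\pmod{2L}$, we get
\begin{equation}\label{cong}
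d/2\equiv x^2+y^2\pmod4,\qquad\quad w\equiv xh_A+yt\pmod{2L}.
\end{equation}
The proof of Theorem \ref{main} will lead to the condition that $y$ is odd. The next lemma translates this condition back to $X$.

\begin{lemma}\label{parity}
We have $x\equiv z\cdot e$ and $y\equiv z\cdot f\pmod2$. In particular, a labelling contains a class of odd degree if and only if $y$ is odd.
\end{lemma}

\begin{proof}
Consider the homomorphisms $H\to(\Z/2\Z)^2$ sending $z$ to $(x,y)$ and to $(z\cdot e,z\cdot f)$. The first is onto, and both have kernel $\{z:\pi(z)\in H_{00}\}$. So they differ by an automorphism of $(\Z/2\Z)^2$. This automorphism preserves the sum of the coordinates, because
\[
x^2+y^2-2m^2=2\pi(z)^2=2z^2-(z\cdot e)^2-(z\cdot f)^2.
\]
Hence it is the identity or the exchange of the coordinates.

The automorphism depends only on $\varphi$, so we may test it on the fourfold $X_{10}$ of Remark \ref{exist}, for which $z\cdot e$ is odd and $z\cdot f$ is even. If it were the exchange, then $w\equiv t\pmod{2L}$ would be a divisor class with $w^2=-10$ and $w\cdot L=2\Z$. By \cite[Theorem 5.1]{DM}, no such class is orthogonal to an ample class. This contradicts $w\cdot h_A=0$.
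\end{proof}

By \eqref{cong}, both $x$ and $y$ are odd if $d\equiv4\pmod8$, and exactly one is odd if $d\equiv2\pmod8$. This justifies the comments following Theorem \ref{main}.

\subsection{Omitting the parity condition: a counterexample}

\begin{prop}\label{counter}
The double EPW sextic of the fourfold $X_d$ of Remark \ref{exist} is not birational to the Hilbert square of a K3 surface. This applies to $d=8k^2+2$ for every $k\geq1$, although these values satisfy $\pell$.
\end{prop}

\begin{proof}
By Lemma \ref{parity} and \eqref{cong}, the class of the labelling satisfies $w\equiv h_A\pmod{2L}$. The N\'eron--Severi lattice of $\tY_A$ has rank two and contains $h_A$ and $\frac12(h_A+w)$. The Gram determinant of these two classes is the odd number $-d/2$, so the N\'eron--Severi lattice has odd discriminant. That of a Hilbert square has an orthogonal summand generated by a class of square $-2$, and hence has even discriminant.
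\end{proof}

\begin{rmk}
For $d=10$ one can check the counterexample without Lemma \ref{parity}. Let $(S,D)$ be a very general polarized K3 surface of degree $10$. By \cite[Section 3.1]{OG2}, the moduli space of stable sheaves on $S$ with Mukai vector $(2,D,2)$ is a smooth double EPW sextic, with $h_A=(-1,0,1)$. The class $w=(5,2D,5)$ is orthogonal to $h_A$, has square $-10$, and is congruent to $h_A$ modulo $2L$. Thus $w$ is a primitive vector of $R$. By Lemma \ref{dictionary}, any GM fourfold with this Lagrangian has a labelling of discriminant $10$. But the N\'eron--Severi lattice of the moduli space has discriminant $-5$.
\end{rmk}

\begin{rmk}
The argument of \cite{Per} uses two orthogonal classes $\lambda_1,\lambda_2$ in the Mukai lattice. Lemma 4.1 and Remark 4.2 there identify both $\lambda_1^\perp$ and $\lambda_2^\perp$ with $H^2(\tY_A,\Z)$, and one identification is used for each of the two divisors of discriminant $d$. This is the step which fails. For $X_d$, the algebraic parts of the two complements have discriminants of absolute values $d/2$ and $2d$, so the complements are not Hodge isometric.
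\end{rmk}

\section{Birational models of the double EPW sextic}

We now deduce the statements of the introduction from Lemmas \ref{dictionary} and \ref{parity}.

\subsection{Proof of Theorem \ref{main}}

Let $w$ be the class of a labelling of discriminant $d$, and let $a,n\in\Z$. By \eqref{cong}, the class $\delta=nh_A+aw$ satisfies
\begin{equation}\label{key}
\delta^2=2n^2-a^2d,\qquad\quad\delta\equiv(n+ax)h_A+ay\,t\pmod{2L}.
\end{equation}

Assume (a), and take $\delta$ as in Lemma \ref{hilb}. Then $n:=\frac12\,\delta\cdot h_A$ is an integer. The class $\delta-nh_A$ lies in $L_0$ and pairs evenly with $L_0$, so it belongs to $R$. It is of type $(1,1)$, and it is nonzero since $\delta^2<0$. By Lemma \ref{dictionary}, it equals $aw$ for an integer $a$ and the class $w$ of a labelling. Now \eqref{key} shows that $a^2d=2n^2+2$ and that $y$ is odd. This is (b), by Lemma \ref{parity}.

Assume (b), so that $a^2(d/2)=n^2+1$ and $y$ is odd. Since $4\nmid n^2+1$, the integer $a$ is odd. By \eqref{cong}, we have $x+1\equiv d/2\equiv n+1\pmod2$, so $n+ax$ is even. Now \eqref{key} shows that $\delta=nh_A+aw$ has square $-2$ and is congruent to $t$ modulo $2L$. Lemma \ref{hilb} gives (a). \qed

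\subsection{Proof of Corollary \ref{dual}}

The Lagrangian $A^\perp\subset\bigwedge^3V_6^\vee$ contains no decomposable vectors, so it comes from a GM fourfold $X'$. Let $r_{\cD}$ be the involution of $\cD$ induced by an isometry of $H$ exchanging $e$ and $f$ (see \cite[Section 5.2]{DIM}). O'Grady's duality theorem \cite[Theorem 1.1]{OG2} gives $p(X')=r_{\cD}(p(X))$ for general $A$. By the continuity in Theorem \ref{DK}, this holds for every $A$ without decomposable vectors. So there is a Hodge isometry $H^4(X,\Z)\cong H^4(X',\Z)$ exchanging $e$ and $f$. It matches the labellings of $X$ with those of $X'$ and preserves their discriminants.

If $Y_{A^\perp}^{\geq3}\neq\emptyset$, both conditions in the corollary hold. Indeed, $X'$ and hence $X$ have a labelling of discriminant $10=2\cdot2^2+2$ by Theorem \ref{DK}. Moreover, O'Grady proved that in this case $\tY_{A^\perp}$ is birational to the Hilbert square of a K3 surface of degree $10$ \cite[Section 4.2]{OG3}.

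Otherwise, Theorem \ref{main} applies to both $X$ and $X'$, and it gives the ``if'' part at once. For the converse, let $K=G\oplus\Z z$ be a labelling whose discriminant satisfies $\pell$. Then $8\nmid d$, so $z\cdot e$ or $z\cdot f$ is odd by \eqref{cong} and Lemma \ref{parity}. Thus $K$, or the corresponding labelling of $X'$, contains a class of odd degree. We conclude by Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{moduli}}

Let $u',v'$ be a standard basis of a further hyperbolic plane $U'$. We embed $L$ in $\tL:=M\oplus U\oplus U'$ by $t=u'-v'$, and we set $\lambda_1:=u'+v'$ and $\lambda_2:=h_A$. Then
\[
\lambda_1^2=\lambda_2^2=2,\qquad L=\lambda_1^\perp,\qquad L_0=\langle\lambda_1,\lambda_2\rangle^\perp.
\]
We extend the Hodge structure by declaring $\lambda_1$ to be of type $(1,1)$, and we let $N\subset\tL$ be the lattice of integral $(1,1)$-classes. It has the same rank as $H^{2,2}(X,\Z)$, and $N\cap L_0$ is negative definite by the Hodge index theorem.

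As in \cite{Per}, we use two criteria which hold for all projective fourfolds of $\mathrm{K3}^{[2]}$-type.
\begin{itemize}
\item $\tY_A$ is birational to a moduli space of stable sheaves on a K3 surface if and only if $N$ contains a hyperbolic plane. This is also equivalent to the transcendental lattice of $\tY_A$ being Hodge isometric to that of a K3 surface \cite[Proposition 4]{Add}.
\item $\tY_A$ is birational to a moduli space of twisted stable sheaves on a K3 surface if and only if $N$ contains a nonzero isotropic vector. This is also equivalent to $\tL$ being Hodge isometric to the Mukai lattice of a twisted K3 surface \cite[Lemma 2.6, Proposition 2.8 and the proof of Proposition 4.1]{Huy}.
\end{itemize}
By the two-squares theorem, $\tw$ means that $d/2$ is a sum of two squares, and $\untw$ means that $d/2$ is a sum of two coprime squares. Both conditions pass from $a^2d$ to $d$ when $a\neq0$.

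\begin{lemma}\label{iso}
\textup{(1)} Let $\tau\in N$ be linearly independent of $\lambda_1,\lambda_2$, and set $x_i:=\tau\cdot\lambda_i$. Then $X$ has a labelling whose discriminant $d$ satisfies $a^2d=2(x_1^2+x_2^2)-4\tau^2$ for some integer $a\neq0$.

\textup{(2)} If $X$ has a labelling of discriminant $d=2(x_1^2+x_2^2)$ with $x_1,x_2\in\Z$, then, possibly after exchanging $x_1$ and $x_2$, there is an isotropic $\tau\in N$ with $\tau\cdot\lambda_i=x_i$.
\end{lemma}

\begin{proof}
(1) The class $2\tau-x_1\lambda_1-x_2\lambda_2$ is a nonzero element of $R$ of type $(1,1)$. By Lemma \ref{dictionary} it equals $aw$ for the class $w$ of a labelling. Taking squares gives the formula.

(2) Let $w=2m+xs+yt$ be the class of the labelling. By \eqref{cong}, we may assume that $x_1\equiv y$ and $x_2\equiv x\pmod2$. Since $\lambda_1\equiv t$ and $\lambda_2\equiv s\pmod{2\tL}$, the class $\tau:=\frac12(x_1\lambda_1+x_2\lambda_2+w)$ is integral. It has the required products and square.
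\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
A nonzero isotropic vector is linearly independent of $\lambda_1,\lambda_2$, so (i) follows from Lemma \ref{iso}.

If $d$ satisfies $\untw$, we apply Lemma \ref{iso}(2) with $x_1$ and $x_2$ coprime. Then $\tau\cdot\mu=1$ for some $\mu\in\langle\lambda_1,\lambda_2\rangle$, and $\tau$ and $\mu-\frac12\mu^2\tau$ form a standard basis of a hyperbolic plane in $N$. This proves the first claim of (ii).

For the converse, write $N=\langle\kappa_1,\kappa_2\rangle\oplus N'$ as an orthogonal sum, where $\kappa_1,\kappa_2$ is a standard basis of a hyperbolic plane. By Lemma \ref{iso}(1), it suffices to find an isotropic vector of $N$ whose products with $\lambda_1$ and $\lambda_2$ are coprime.

We first note that some $\lambda_i$ has odd product with some element of $N$. If a labelling has $8\nmid d$, then $x$ or $y$ is odd, and we take $\frac12(y\lambda_1+x\lambda_2+w)$. If $N$ has rank three and all these products were even, then $\lambda_1$ and $\lambda_2$ would lie in $2\langle\kappa_1,\kappa_2\rangle\oplus N'$. They would then be linearly dependent modulo $2\tL$, which they are not.

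The lattice $N$ is generated by $\kappa_2$ and the vectors $\kappa_1+D-\frac12D^2\kappa_2$ with $D\in N'$. Each of these belongs to a standard basis of a hyperbolic plane in $N$. After changing the decomposition of $N$, we may therefore assume that $\lambda'\cdot\kappa_1$ is odd, where $\{\lambda,\lambda'\}=\{\lambda_1,\lambda_2\}$. Write $\lambda=b\kappa_1+c\kappa_2+D$ with $D\in N'$, so that $2bc+D^2=2$. Consider the isotropic vectors
\[
\tau(k):=\kappa_1+kD-\tfrac12k^2D^2\kappa_2
\]
and the integral polynomials
\[
P(k):=\lambda\cdot\tau(k)=c+D^2k-\tfrac12bD^2k^2,\qquad Q(k):=\lambda'\cdot\tau(k).
\]
We find coprime values of $P$ and $Q$ by the standard argument with resultants.

For each prime $\ell$ there is an integer $k_\ell$ at which $P$ and $Q$ do not both vanish modulo $\ell$. Indeed, $Q(0)$ is odd. For odd $\ell$, the relation $2bc+D^2=2$ shows that $P$ is nonzero modulo $\ell$, and its degree is less than $\ell$.

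Moreover, $P$ and $Q$ are coprime in $\Q[k]$. A common linear factor would give a rational number $k$ for which $\tau(k)$ is a nonzero isotropic vector of the negative definite space $(N\cap L_0)\otimes\Q$. A common quadratic factor would give $D^2\neq0$ and $P=rQ$ with $r\in\Q$. Then $\lambda-r\lambda'$ would be orthogonal to $\kappa_1$, $D$ and $\kappa_2$, hence to $\lambda$, whereas $(\lambda-r\lambda')\cdot\lambda=2$.

So the ideal $(P,Q)\subset\Z[k]$ contains a nonzero integer $\rho$. Choose $k\equiv k_\ell\pmod\ell$ for every prime $\ell$ dividing $\rho$. Then $P(k)$ and $Q(k)$ are coprime, as required.
\end{proof}

\begin{rmk}
To compare with \cite{Per}, note that the Mukai lattice used there is, up to sign, an even unimodular overlattice of $L_0\oplus\langle\lambda_1,\lambda_2\rangle$. It therefore agrees with $\tL$ up to the order of $\lambda_1$ and $\lambda_2$. In higher rank, \cite[Theorem 1.2]{Per} assumes that $\langle\lambda_1,\lambda_2,\tau\rangle$ has discriminant $\equiv2$ or $4\pmod8$ for some $\tau$ in the hyperbolic plane. By Lemma \ref{iso}(1), this gives a labelling with $8\nmid d$, so Theorem \ref{moduli}(ii) covers that statement. Finally, Lemmas \ref{dictionary} and \ref{iso} use only the Hodge structure carried over to $L_0$ by $\varphi$, which exists for every $X$. Thus they also give \cite[Theorem 1.1]{Per}, with no hypothesis on $Y_A^{\geq3}$.
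\end{rmk}

\end{document}
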